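\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Be}{\mathrm B}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{\textbf{Tails of maximum likelihood and Pitman estimators in cusp and change-point models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y(u)=B(u)-|u|^{2H}/2$, where $B$ is a two-sided fractional Brownian motion of index $H$. The location $\xi_H$ of the maximum of $Y$ and the ratio of exponential functionals $\zeta_H=\int ue^{Y}/\int e^{Y}$ are the limit laws of maximum likelihood and Bayes estimators of a cusp or a change point. For every $H\in(0,1)$ we prove that both tails are $\exp(-(\lambda_H+o(1))x^{2H})$, and we compute $\lambda_H$. It equals $1/8$ for $H\le1/2$. For $H>1/2$ it is strictly larger and is expressed through the zero of a hypergeometric function, which is the free boundary in an obstacle problem. For $H\le 1/2$ we find asymptotic equivalents of the tails. In particular, the classical change-point variable $\zeta_{1/2}$ has tail $Cx^{-2}e^{-x/8}$. As an application, we obtain the moderate deviations of both estimators for a signal in white noise, and we show that neither attains the minimax error exponent.

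\bigskip
\noindent{\it Keywords:} fractional Brownian motion, exponential functional, Pitman estimator, cusp, change point, obstacle problem, Mellin transform.

\medskip
\noindent{\it AMS 2020 subject classifications: 60G22, 60F10, 62F12.}
\end{abstract}

\section{Introduction}

This paper concerns the tails of the two random variables
\begin{equation}\label{def}
\xi_H:=\argmax_{u\in\R}Y(u),\qquad
\zeta_H:=\frac{\int_\R ue^{Y(u)}\dd u}{\int_\R e^{Y(u)}\dd u},
\qquad\text{where }\ Y(u):=B(u)-\tfrac12|u|^{2H}
\end{equation}
and $B$ is a standard two-sided fractional Brownian motion with Hurst index $H\in(0,1)$. The maximizer is almost surely unique, see \cite{Pf} and \cite[Lemma 2.6]{KP}, and both laws are symmetric.

These laws replace the normal distribution when one estimates the location of a singularity. The first is the limit law of the maximum likelihood estimator. The second is the limit law of the Pitman estimator and, more generally, of Bayes estimators under quadratic loss. A jump of a signal in white noise gives $H=1/2$, and a cusp $|t-\theta|^\kappa$ gives $H=\kappa+1/2$. The theory goes back to Prakasa Rao \cite{PR} and to Ibragimov and Khasminskii \cite{IK}. The same limits occur for cusps in independent samples, Poisson processes and diffusions, see the survey \cite{DKKN}.

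Few exact results are available. For $H=1/2$ the law of $\xi_H$ is explicit \cite{Yao}, and the variance of $\zeta_H$ was computed by Rubin and Song \cite{RS}, but the law of $\zeta_H$ is unknown. For $H\ne1/2$ neither law is known, and both have been studied largely by simulation, see \cite[Section 4]{KKNH}.

As for the tails, upper bounds of the form $C\exp(-cx^{2H})$ are a basic part of the theory in \cite{IK}. They rest on the Hellinger identity $\E e^{Y(u)/2}=\exp(-|u|^{2H}/8)$. Novikov and Kordzakhia \cite{NK} and Novikov, Kordzakhia and Ling \cite{NKL} studied the exponential moments of $\zeta_H$ and showed that $\E\exp(\lambda|\zeta_H|^{2H})<\infty$ for all $\lambda$ below a positive constant. To our knowledge, the best constant has not been determined for general $H$, for either variable. Nor has an asymptotic equivalent of either tail been found, except for $\xi_{1/2}$.

Our first aim is to find the best constant $\lambda_H$ for all $H$, see Theorem \ref{thm:main}. The value $1/8$ given by the Hellinger identity is correct precisely when $H\le1/2$. For $H>1/2$, which is the range of continuous cusps, we obtain
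\[
\lambda_H=\frac{\Gamma(\frac32-H)}{2\,\Gamma(\frac12+H)\,\Gamma(2-2H)}\Big(\frac{1-a_H}{a_H}\Big)^{2H-1},
\]
where $a_H$ is the zero of ${}_2F_1(1-2H,\frac32-H;2-2H;\cdot)$ in $(0,1)$. The two regimes correspond to different optimal paths. For $H<1/2$, the cheapest way to make an error $x$ is for $Y$ to have two isolated peaks, at $0$ and at $x$. For $H>1/2$, the optimal path has a plateau on $[(1-a_H)x,x]$.

Our second aim is to go beyond the logarithmic scale when $H\le1/2$. Theorems \ref{thm:rough} and \ref{thm:brown} give asymptotic equivalents of the tails, and they show that $\PP(\zeta_H>x)/\PP(\xi_H>x)$ is asymptotic to a positive multiple of $x^{-H}$. For $H>1/2$ our results are logarithmic only.

The reduction of a Gaussian large deviation problem to the minimization of a norm is standard. Minimization problems for fractional Brownian motion with a continuum of constraints were studied by Norros \cite{Nor}, by Mandjes et al.\ \cite{MMNU} and by Hashorva et al.\ \cite{HMS}; see also \cite{AMS} for the dual formulation in terms of measures. The new step here is the explicit solution for the obstacle that arises from \eqref{def}.

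Section \ref{sec:var} expresses the tail exponent as a minimum, for a class of Gaussian likelihoods that includes \eqref{def}. Section \ref{sec:obs} computes this minimum. Section \ref{sec:exact} contains the asymptotic equivalents, and Section \ref{sec:app} treats estimators in the white noise model.

\section{Variational formula for the tail exponent}\label{sec:var}

We begin with some notation. Write
\[
R_v(u)=R(u,v):=\E[B(u)B(v)]=\tfrac12\big(|u|^{2H}+|v|^{2H}-|u-v|^{2H}\big),
\]
and let $(\HH,\|\cdot\|)$ be the reproducing kernel Hilbert space of $R$. Thus $f(u)=\langle f,R_u\rangle$, $\|R_u-R_v\|=|u-v|^H$ and $|f(u)|\le\|f\|\,|u|^H$. For $f\in\HH$ we put $\ell_f(u):=f(u)-\frac12|u|^{2H}$, and we define
\begin{equation}\label{Lambda}
\lambda_H:=\min\big\{\tfrac12\|f\|^2:\ f\in\HH,\ \ell_f(u)\le\ell_f(1)\text{ for all }u\in\R\big\}.
\end{equation}
The admissible set is closed and convex, and it contains $R_1$. Hence there is a unique minimizer, and $\lambda_H\le1/2$. By self-similarity, the map $f\mapsto|v|^{2H}f(\cdot/v)$ multiplies $\|f\|^2$ by $|v|^{2H}$. Therefore
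\begin{equation}\label{scaling}
\min\big\{\tfrac12\|f\|^2:\ \ell_f\text{ is maximal at }v\big\}=\lambda_H|v|^{2H}.
\end{equation}

The letters $c$ and $C$ denote positive constants which may change from line to line. We use two standard facts about a centered continuous Gaussian process $X$ on a compact interval $I$, see \cite[Theorems 1.3.3 and 2.1.1]{AT}. If $\Var(X(u)-X(v))\le|u-v|^{2H}$, then Dudley's bound gives $\E\sup_IX\le C|I|^H$. If $\sup_I\Var X\le s^2$, then the Borell--TIS inequality gives $\PP(\sup_IX>\E\sup_IX+t)\le e^{-t^2/(2s^2)}$. The latter holds for any almost surely bounded separable centered Gaussian family.

The following setting covers both \eqref{def} and the model of Section \ref{sec:app}.

\begin{assumption}\label{ass}
We have $r_n\to\infty$, and $U_n$ are closed intervals which contain any given compact set for large $n$. The process $X_n$ is centered, Gaussian and continuous on $U_n$, with $X_n(0)=0$. For some constant $C_0$, the functions $\sigma_n^2(u,v):=\E(X_n(u)-X_n(v))^2$ satisfy
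\[
\sigma_n^2(u,v)\to|u-v|^{2H},\qquad \sigma_n^2(u,v)\le C_0|u-v|^{2H},\qquad\sigma_n^2(u,0)\ge|u|^{2H}/C_0 .
\]
Finally, $q_n:U_n\to[1/C_0,C_0]$ are deterministic measurable functions.
\end{assumption}

Set $L_n(u):=r_n^{-1}X_n(u)-\frac12\sigma_n^2(u,0)$. Let $T_n$ denote either a maximizer of $L_n$, or the mean of the probability density on $U_n$ proportional to $q_n\exp(r_n^2L_n)$.

\begin{theorem}\label{thm:var}
Under Assumption \ref{ass}, for both choices of $T_n$,
\[
\lim_{n\to\infty}r_n^{-2}\ln\PP(T_n>1)=\lim_{n\to\infty}r_n^{-2}\ln\PP(T_n<-1)=-\lambda_H.
\]
\end{theorem}

The proof has two preliminary steps. The first reduces the problem to a compact interval, and the second is a form of Laplace's method. Put $c_1:=1/(4C_0)$ and
\[
\Omega_n:=\big\{L_n(u)\le-c_1|u|^{2H}\text{ for all }u\in U_n\text{ with }|u|\ge K\big\}.
\]

\begin{proposition}\label{prop:ldp}
There is $K$ with $K^H>4$ such that $\PP(\Omega_n^c)\le e^{-r_n^2}$ for large $n$. The restrictions of $L_n$ satisfy the large deviation principle in $C[-K,K]$, with speed $r_n^2$ and good rate function
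\[
\mathcal I(\ell)=\min\big\{\tfrac12\|f\|^2:\ \ell_f=\ell\text{ on }[-K,K]\big\},\qquad\min\emptyset=\infty .
\]
\end{proposition}

\begin{proof}
On $\Omega_n^c$ there is $j\ge0$ such that the supremum of $X_n$ over $|u|\le2^{j+1}K$ exceeds $c_1r_n(2^jK)^{2H}$. When $r_nK^H$ is large, the two Gaussian bounds above give
\[
\PP(\Omega_n^c)\le\sum_{j\ge0}\exp\big(-c\,r_n^2(2^jK)^{2H}\big),
\]
where $c$ does not depend on $K$. This proves the first claim. Letting $K\to\infty$ also shows that $T_n$ is almost surely well defined.

For the second claim we use \cite[Corollary 4.6.14]{DZ}. It states that an exponentially tight family in a locally convex space, whose limiting logarithmic moment generating function is finite and G\^ateaux differentiable, satisfies the large deviation principle with the Legendre transform as good rate function.

By Kolmogorov's criterion, the H\"older norms of order $H/2$ of the $X_n$ on $[-K,K]$ have bounded means. By the Borell--TIS inequality they have uniformly Gaussian tails, so $r_n^{-1}X_n$ is exponentially tight. The pseudometrics $\sigma_n$ are equicontinuous, so they converge uniformly on $[-K,K]^2$. Consequently, for every finite signed measure $\nu$ on $[-K,K]$,
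\[
r_n^{-2}\ln\E\exp\Big(r_n\int X_n\dd\nu\Big)\to\frac12\iint R(u,v)\,\nu(\mathrm du)\nu(\mathrm dv).
\]
The Legendre transform of this quadratic form is half the squared reproducing kernel norm on $[-K,K]$. It remains to subtract $\frac12\sigma_n^2(\cdot,0)$, which converges uniformly.
\end{proof}

\begin{lemma}\label{lem:laplace}
Let $\ell\in C[-K,K]$ with $\ell(0)=0$, and suppose that all maximizers of $\ell$ lie in an open interval $O$. Then there is $\eta>0$ such that, for all large $n$, we have $T_n\in O$ on the event $\Omega_n\cap\{\sup_{[-K,K]}|L_n-\ell|<\eta\}$.
\end{lemma}

\begin{proof}
Let $M=\max\ell\ge0$, and take a compact interval $O'\subset O$ whose interior contains the maximizers. Choose $\eta$ so that $6\eta\le c_1K^{2H}$ and $\ell\le M-4\eta$ on $[-K,K]\setminus O'$. On the event in question, $L_n\ge M-2\eta$ on a fixed interval of positive length. On the other hand, $L_n\le M-3\eta$ on $[-K,K]\setminus O'$, and $L_n(u)\le M-3\eta-\frac12c_1|u|^{2H}$ for $|u|\ge K$. Thus every maximizer of $L_n$ lies in $O'$. Moreover, the integral of $1+|u|$ over the complement of $O'$, against the normalized density, is $O(\exp(-\eta r_n^2))$. So the mean lies in $O$ for large $n$.
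\end{proof}

\noindent{\it Proof of Theorem \ref{thm:var}.}
Assumption \ref{ass} is invariant under $u\mapsto-u$, so it suffices to consider $\PP(T_n>1)$.

Let $\lambda<\lambda_H$ and $\frac12\|f\|^2\le\lambda$. Since $K^H>4$, the function $\ell_f$ is negative outside $[-K,K]$. Its maximizers on $[-K,K]$ are therefore global maximizers, and by \eqref{scaling} they lie in $(-1,1)$. Cover the compact set $\{\mathcal I\le\lambda\}$ by finitely many of the open balls given by Lemma \ref{lem:laplace} with $O=(-1,1)$. For large $n$, on $\Omega_n\cap\{T_n>1\}$, the function $L_n$ belongs to the complement of their union. This is a closed set on which $\mathcal I>\lambda$. Hence $\limsup r_n^{-2}\ln\PP(T_n>1)\le-\lambda$.

For the lower bound, let $f$ be the minimizer in \eqref{Lambda}, and put $f_\delta=(1-\delta)f+\delta R_1$ with $0<\delta<1$. Then
\[
\ell_{f_\delta}(u)=(1-\delta)\ell_f(u)+\tfrac\delta2\big(1-|u-1|^{2H}\big)
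\]
is maximal only at $1$. For $1<v<2$ and $h=v^{2H}f_\delta(\cdot/v)$, the function $\ell_h$ is maximal only at $v$. Apply Lemma \ref{lem:laplace} with $O=(1,2)$, together with the large deviation lower bound. If $\frac12\|h\|^2<1$, then $\PP(\Omega_n^c)$ is negligible and we get
\[
\liminf r_n^{-2}\ln\PP(T_n>1)\ge-\tfrac12\|h\|^2 .
\]
The right-hand side tends to $-\lambda_H$ as $\delta\to0$ and $v\to1$. \qed

\section{The obstacle problem and the value of $\lambda_H$}\label{sec:obs}

For $H>1/2$ we write $\kappa:=H-1/2\in(0,1/2)$ and define, for $0\le t\le1$,
\begin{equation}\label{F}
F(t):={}_2F_1(-2\kappa,1-\kappa;1-2\kappa;t)=1-2\kappa\sum_{n\ge1}\frac{(1-\kappa)_n}{n!}\,\frac{t^n}{n-2\kappa}.
\end{equation}
Here $(\cdot)_n$ is the rising factorial. The coefficients are $O(n^{-1-\kappa})$, so $F$ is continuous on $[0,1]$, and it is clearly strictly decreasing. Lemma \ref{lem:F} below shows that it has a zero $a=a_H\in(0,1)$.

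The following theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
For every $H\in(0,1)$,
\begin{equation}\label{logtail}
\lim_{x\to\infty}\frac{\ln\PP(\xi_H>x)}{x^{2H}}=\lim_{x\to\infty}\frac{\ln\PP(\zeta_H>x)}{x^{2H}}=-\lambda_H,
\end{equation}
and
\begin{equation}\label{value}
\lambda_H=
\begin{cases}
\dfrac18,&H\le\frac12,\\[3mm]
\dfrac{\Gamma(1-\kappa)}{2\,\Gamma(1+\kappa)\,\Gamma(1-2\kappa)}\Big(\dfrac{1-a}{a}\Big)^{2\kappa},&H>\frac12.
\end{cases}
\end{equation}
\end{theorem}

For example, $a_{3/4}\approx0.85$ and $\lambda_{3/4}\approx0.16$.

We first move the maximum to the origin. The process $B(1)-B(1-u)$ is again a fractional Brownian motion, so $f\mapsto f(1)-f(1-\cdot)$ is an isometry of $\HH$ onto itself. It turns \eqref{Lambda} into the obstacle problem
\begin{equation}\label{obstacle}
\lambda_H=\min\big\{\tfrac12\|g\|^2:\ g\in\HH,\ g\ge w\text{ on }\R\big\},\qquad w(u):=\tfrac12\big(1-|1-u|^{2H}\big).
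\end{equation}
For $H>1/2$ we shall construct a positive measure $\mu$ on $(0,a)$ such that $g=\int R_s\,\mu(\mathrm ds)$ lies above $w$ and equals $w$ on $[0,a]$. This takes three lemmas.

Let $\beta$ be a beta random variable with parameters $(1-2\kappa,\kappa)$. Put $c_\kappa:=\sin(\pi\kappa)/\pi$ and, for $t>0$,
\[
m_t(s):=c_\kappa\,s^{-\kappa}(t-s)^{-\kappa}\mathbf 1_{(0,t)}(s),\qquad e_t(u):=\int_0^t m_t(s)|u-s|^{2\kappa-1}\dd s .
\]
The function $m_t$ is the Riesz equilibrium density of $[0,t]$. Up to a constant, it is also the kernel of Molchan's fundamental martingale, see \cite{NVV}. The first lemma is classical, and we include a short proof by the Mellin transform.

\begin{lemma}\label{lem:pot}
We have $e_t(u)=\PP(\beta u\le t)$ for almost every $u>0$, and $e_t(u)\le1$ for almost every $u<0$. In particular, $e_t=1$ almost everywhere on $(0,t)$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Let $0<\operatorname{Re}z<1-2\kappa$, and write $\Be$ for the beta function. The reflection formula gives
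\[
\int_0^\infty u^{z-1}|u-1|^{2\kappa-1}\dd u=\Be(z,2\kappa)+\Be(1-2\kappa-z,2\kappa)
=\frac{2\cos(\pi\kappa)\Gamma(2\kappa)\Gamma(z)\Gamma(1-2\kappa-z)}{\Gamma(z+\kappa)\Gamma(1-\kappa-z)}.
\]
To obtain the Mellin transform of $e_1$, we multiply this by $\int m_1(s)s^{z+2\kappa-1}\dd s=c_\kappa\Be(z+\kappa,1-\kappa)$. Since $2c_\kappa\cos(\pi\kappa)\Gamma(2\kappa)=1/\Gamma(1-2\kappa)$, we find
\[
\int_0^\infty u^{z-1}e_1(u)\dd u=\frac1z\,\frac{\Gamma(1-\kappa)\Gamma(1-2\kappa-z)}{\Gamma(1-2\kappa)\Gamma(1-\kappa-z)}=\frac{\E\beta^{-z}}z=\int_0^\infty u^{z-1}\PP(\beta u\le1)\dd u .
\]
This proves the first claim. The second follows from the symmetry $e_1(u)=e_1(1-u)$.
\end{proof}

By Lemma \ref{lem:pot}, mixtures of the potentials $e_t$ are multiplicative convolutions with the law of $\beta$. The contact condition $g'=w'$ then becomes equation \eqref{conv} below, and this is how $F$ arises.

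\begin{lemma}\label{lem:F}
The function $F$ has a unique zero $a\in(0,1)$, and
\begin{align}
\E F(\beta u)&=(1-u)^{2\kappa},\qquad\quad 0\le u\le1,\label{conv}\\
2\kappa F(t)-tF'(t)&=2\kappa(1-t)^{\kappa-1},\qquad0\le t<1,\label{ode}\\
\int_0^aF(t)^2t^{-2\kappa}\dd t&=\frac2H\Big(\frac{1-a}a\Big)^{2\kappa}.\label{energy}
\end{align}
\end{lemma}

\begin{proof}
Since $\E\beta^n=(1-2\kappa)_n/(1-\kappa)_n$, we have $\E F(\beta u)=\sum_{n\ge0}(-2\kappa)_nu^n/n!$, which is \eqref{conv}. In particular $\E F(\beta)=0$, so the strictly decreasing function $F$ changes sign in $(0,1)$. Identity \eqref{ode} follows by comparing coefficients in \eqref{F}.

Put $G(t)=t^{-2\kappa}F(t)$. By \eqref{ode}, $G'(t)=-2\kappa t^{-2\kappa-1}(1-t)^{\kappa-1}$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\Big[t^{1+2\kappa}G(t)^2-4(1-t)^\kappa G(t)+4\Big(\frac{1-t}t\Big)^{2\kappa}\Big]=(1+2\kappa)\,t^{2\kappa}G(t)^2=2HF(t)^2t^{-2\kappa}.
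\]
The bracket is $O(t^{1-2\kappa})$ as $t\to0$, and $G(a)=0$. This gives \eqref{energy}.
\end{proof}

Now let $\phi:=-F'>0$ and
\begin{equation}\label{N}
N(s):=\frac1{2\kappa}\int_s^am_t(s)\phi(t)\dd t,\qquad0<s<a .
\end{equation}
The measure $\mu$ will be $-\mathrm dN$. Its positivity is not apparent from \eqref{N}, and it is the content of the next lemma.

\begin{lemma}\label{lem:mu}
We have $N(s)=\mu((s,a))$, where
\begin{equation}\label{mu}
\mu(\mathrm ds):=c_\kappa(1-a)^\kappa\,\frac{s^{-1-\kappa}(a-s)^{-\kappa}}{1-s}\,\mathbf 1_{(0,a)}(s)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
The substitution $t=sy$ gives
\[
2\kappa N(s)=c_\kappa s^{1-2\kappa}\int_1^{a/s}(y-1)^{-\kappa}\phi(sy)\dd y .
\]
The function $\phi$ is smooth on $[0,a]$. Differentiating and returning to the variable $t$, we get
\[
2\kappa sN'(s)=c_\kappa s^{-\kappa}\Big[\int_s^a(t-s)^{-\kappa}\big((1-2\kappa)\phi(t)+t\phi'(t)\big)\dd t-a\phi(a)(a-s)^{-\kappa}\Big].
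\]
From \eqref{ode} and $F(a)=0$ we have
\[
(1-2\kappa)\phi(t)+t\phi'(t)=2\kappa(1-\kappa)(1-t)^{\kappa-2},\qquad a\phi(a)=2\kappa(1-a)^{\kappa-1}.
\]
Furthermore,
\[
(1-\kappa)\int_s^a(t-s)^{-\kappa}(1-t)^{\kappa-2}\dd t=\frac1{1-s}\Big(\frac{a-s}{1-a}\Big)^{1-\kappa}.
\]
Therefore
\[
sN'(s)=c_\kappa s^{-\kappa}(a-s)^{-\kappa}(1-a)^{\kappa-1}\Big[\frac{a-s}{1-s}-1\Big],
\]
so $-N'$ is the density in \eqref{mu}. Finally, $N(a-)=0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}.}
Let $x_n\to\infty$. Take $r_n=x_n^H$, $X_n(u)=x_n^{-H}B(x_nu)$, $U_n=\R$ and $q_n=1$. Then $Y(x_nu)=r_n^2L_n(u)$, so the two choices of $T_n$ are $\xi_H/x_n$ and $\zeta_H/x_n$. Thus \eqref{logtail} follows from Theorem \ref{thm:var}, and it remains to solve \eqref{obstacle}.

Suppose first that $H\le1/2$. Every admissible $g$ satisfies $\|g\|\ge g(1)\ge1/2$. The function $R_1/2$ has norm $1/2$, and by subadditivity
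\begin{equation}\label{half}
\tfrac12R_1(u)-w(u)=\tfrac14\big(|u|^{2H}+|1-u|^{2H}-1\big)
\end{equation}
is nonnegative. Hence $\lambda_H=1/8$.

Now let $H>1/2$. The measure $\mu$ is infinite, but $\int\|R_s\|\,\mu(\mathrm ds)=\int s^H\mu(\mathrm ds)<\infty$. So $g:=\int R_s\,\mu(\mathrm ds)$ is a Bochner integral in $\HH$, and
\begin{equation}\label{dual}
\langle h,g\rangle=\int h\dd\mu\qquad\text{for all }h\in\HH .
\end{equation}
We have $R(u,s)=2H\kappa\int_0^u\int_0^s|y-z|^{2\kappa-1}\dd z\dd y$. By Fubini's theorem and Lemma \ref{lem:mu}, $g$ is locally absolutely continuous and, almost everywhere,
\begin{equation}\label{gprime}
g'(u)=2H\kappa\int_0^aN(z)|u-z|^{2\kappa-1}\dd z=H\int_0^ae_t(u)\phi(t)\dd t .
\end{equation}
By Lemma \ref{lem:pot}, this means that
\[
g'(u)=H\,\E[F(\beta u);\,\beta u<a]\quad\text{for }u>0,\qquad g'(u)\le H\quad\text{for }u<0 .
\]

We compare $g'$ with $w'$, which equals $H(1-u)^{2\kappa}$ for $u<1$ and is negative for $u>1$.
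\begin{itemize}
\item On $(0,a)$ we have $g'=w'$, by \eqref{conv}.
\item On $(a,1)$ we have $g'\ge w'$, by \eqref{conv} and because $F\le0$ on $[a,1]$.
\item On $(1,\infty)$ we have $g'\ge0>w'$.
\item On $(-\infty,0)$ we have $g'\le H\le w'$.
\end{itemize}
Since $g(0)=w(0)=0$, it follows that $g\ge w$ on $\R$, with equality on $[0,a]$. If $h\in\HH$ and $h\ge w$, then \eqref{dual} gives $\langle h-g,g\rangle=\int(h-w)\dd\mu\ge0$, and so $\|h\|\ge\|g\|$. Thus $g$ is the minimizer in \eqref{obstacle}.

It remains to compute its norm. The integral $\int m_te_{t'}$ is symmetric in $t$ and $t'$. For $t\le t'$ it equals $\int m_t=c_\kappa\Be(1-\kappa,1-\kappa)t^{1-2\kappa}$, by Lemma \ref{lem:pot}. Using \eqref{dual}, \eqref{N} and \eqref{gprime}, we obtain
\begin{align*}
\|g\|^2=\int g\dd\mu=\int_0^aN(s)g'(s)\dd s
&=\frac{Hc_\kappa\Be(1-\kappa,1-\kappa)}{2\kappa}\int_0^a\!\!\int_0^a(t\wedge t')^{1-2\kappa}\phi(t)\phi(t')\dd t\dd t'\\
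&=\frac{H\,\Gamma(1-\kappa)}{2\,\Gamma(1+\kappa)\Gamma(1-2\kappa)}\int_0^aF(s)^2s^{-2\kappa}\dd s .
\end{align*}
In the last step we wrote $(t\wedge t')^{1-2\kappa}=(1-2\kappa)\int_0^{t\wedge t'}s^{-2\kappa}\dd s$ and used $\int_s^a\phi=F(s)$. Formula \eqref{value} now follows from \eqref{energy}. \qed

\begin{corollary}\label{cor}
The moments $\E\exp(\lambda|\xi_H|^{2H})$ and $\E\exp(\lambda|\zeta_H|^{2H})$ are finite for $\lambda<\lambda_H$ and infinite for $\lambda>\lambda_H$. Moreover, $\lambda_H<4^H/8$ for all $H\in(0,1)$, and $\lambda_H>1/8$ for $H>1/2$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{logtail}. For the rest we may assume that $H>1/2$. The only $g\in\HH$ with $g(1)\ge1/2$ and $\|g\|\le1/2$ is $R_1/2$. It is not admissible, because \eqref{half} is negative on $(0,1)$. Hence $\lambda_H>1/8$.

For $f=R_2/2$ we have $\frac12\|f\|^2=4^H/8$ and $\ell_f(u)=\frac14(4^H-|u|^{2H}-|u-2|^{2H})$. This function is strictly concave and maximal at $1$, so $f$ is admissible in \eqref{Lambda}. It is not the unique minimizer $f_*$, because the proof of Theorem \ref{thm:main} shows that $\ell_{f_*}$ is constant on $[1-a,1]$.
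\end{proof}

\section{Exact asymptotics for $H\le1/2$}\label{sec:exact}

For $x>0$ we introduce the exponential functionals
\[
I_+:=\int_x^\infty(u-x)e^{Y(u)}\dd u,\qquad I_-:=\int_{-\infty}^x(x-u)e^{Y(u)}\dd u,
\]
so that $\{\zeta_H>x\}=\{I_+>I_-\}$.

\subsection{The case $H<1/2$}

In this range the constants are described by a process with half the drift of $Y$. Put
\[
Z(u):=B(u)-\tfrac14|u|^{2H},\qquad A:=\int_\R e^{Z(u)}\dd u,\qquad M:=\sup_{u\in\R}Z(u).
\]

\begin{theorem}\label{thm:rough}
Let $H<1/2$. Then, as $x\to\infty$,
\begin{align}
\PP(\zeta_H>x)&\sim\frac{4\sqrt2}{H^{3/2}}\big(\E A^{-1/2}\big)^2\,x^{1-4H}e^{-x^{2H}/8},\label{zeta}\\
\PP(\xi_H>x)&\sim\frac{4\sqrt2}{H\sqrt\pi}\,\E\big[e^{-M/2}\big]\,\E\big[e^{M/2}/A\big]\,x^{1-3H}e^{-x^{2H}/8}.\label{xi}
\end{align}
Both constants are finite and positive.
\end{theorem}

The proof inserts a normalized likelihood ratio under the expectation, a device due to Siegmund and Yakir \cite{SY}; see also \cite{DY}. It requires a description of $Y$ conditioned on its value at a distant point.

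Write $\gamma=2H<1$, and let $v\ge1$. The density of $Y(v)$ is
\begin{equation}\label{pv}
p_v(y)=\frac1{\sqrt{2\pi}\,v^H}\exp\Big(-\frac{v^\gamma}8-\frac y2-\frac{y^2}{2v^\gamma}\Big).
\end{equation}
Let $\PP_{v,y}$ be the conditional law given $Y(v)=y$. By Gaussian regression, under $\PP_{v,y}$ the process $Y$ is distributed as $W_v+y\rho_v$, where $\rho_v:=R_v/v^\gamma$ and
\[
W_v(u):=B(u)-\rho_v(u)B(v)+\tfrac14\big(v^\gamma-|u|^\gamma-|u-v|^\gamma\big).
\]
Note that $W_v(0)=W_v(v)=0$, $\rho_v(0)=0$ and $\rho_v(v)=1$. By subadditivity,
\begin{equation}\label{rho}
0\le\rho_v\le1,\qquad|\rho_v(u)-\rho_v(u')|\le|u-u'|^\gamma/v^\gamma .
\end{equation}
Let $d(u):=\min(|u|,|u-v|)$, $d(I):=\inf_{u\in I}d(u)$ and $c_2:=(1-\gamma)/16$. We write $\osc_I$ for the oscillation of a function on $I$.

\begin{lemma}\label{lem:peaks}
\begin{itemize}
\item[(i)] Uniformly in $v\ge1$ and in intervals $I$ of length one,
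\[
\E\exp(2\osc_IW_v)\le C,\qquad\PP\Big(\sup_I\,(W_v+2c_2d^\gamma)\ge0\Big)\le Ce^{-c\,d(I)^\gamma}.
\]
\item[(ii)] Let $v\to\infty$ and $y=O(\ln v)$. Under $\PP_{v,y}$, the pair $(Y(\cdot),Y(v+\cdot)-y)$ converges in law, locally uniformly, to $(Z,Z')$, where $Z'$ is an independent copy of $Z$. Moreover, the event
\begin{equation}\label{envelope}
Y(u)\le y\mathbf 1_{\{u>v/2\}}-c_2d(u)^\gamma\quad\text{whenever }d(u)\ge L
\end{equation}
has probability tending to one as $L\to\infty$, uniformly for large $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Conditioning reduces variances, so $\Var(W_v(u)-W_v(u'))\le|u-u'|^\gamma$ and $\Var W_v(u)\le d(u)^\gamma$. The mean of $W_v$ oscillates by at most $1/2$ on a unit interval. Also,
\[
\E W_v(u)\le-4c_2d(u)^\gamma .
\]
This is clear outside $[0,v]$. Inside it follows from $v^\gamma-(v-d)^\gamma\le\gamma d^\gamma$ for $d\le v/2$. Part (i) now follows from Dudley's bound and the Borell--TIS inequality.

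For fixed $u$ and $s$, the variables $\rho_v(u)B(v)$ and $(1-\rho_v(v+s))B(v)$ tend to zero in $L^2$, by \eqref{rho}. The numbers $y\rho_v(u)$ and $y(1-\rho_v(v+s))$ also tend to zero, as does the covariance of $B(u)$ and $B(v+s)-B(v)$. Hence the means and covariances of the pair converge to those of $(Z,Z')$. Tightness follows from the bounds on the increments.

Finally, \eqref{rho} gives $|y\rho_v(u)-y\mathbf 1_{\{u>v/2\}}|\le|y|\,d(u)^\gamma/v^\gamma\le c_2d(u)^\gamma$ for large $v$. The claim about \eqref{envelope} follows by summing the second bound of (i) over unit intervals.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:rough}.}
Let $A'$ and $M'$ be the analogues of $A$ and $M$ for $Z'$. Since $\int_x^\infty(v-x)e^{Y(v)}I_+^{-1}\dd v=1$, we have
\[
\PP(\zeta_H>x)=\int_x^\infty\!\!\int_\R p_v(y)\,\Psi(v,y)\dd y\dd v,\qquad
\Psi(v,y):=\E_{v,y}\Big[\frac{(v-x)e^y}{I_+};\,I_+>I_-\Big].
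\]
Substitute $v=x+tx^{1-\gamma}$ and $y=z+\ln(x^\gamma/t)$, so that $(v-x)e^y=xe^z$. By \eqref{pv},
\begin{equation}\label{subst}
\frac{\sqrt{2\pi}\,\PP(\zeta_H>x)}{x^{1-4H}e^{-x^\gamma/8}}
=\int_0^\infty\!\!\int_\R\Big(\frac xv\Big)^He^{-(v^\gamma-x^\gamma)/8}\,\sqrt t\,e^{-z/2}\,e^{-y^2/(2v^\gamma)}\,\Psi(v,y)\dd z\dd t .
\end{equation}

We first dominate the integrand. Restricting $I_+$ to $[v,v+1]$ and $I_-$ to $[-1,0]$, we see that on $\{I_+>I_-\}$
\begin{equation}\label{dom}
\frac{(v-x)e^y}{I_+}\le\min\big\{\exp(\osc_{[v,v+1]}Y),\ e^z\exp(\osc_{[-1,0]}Y)\big\}.
\end{equation}
By \eqref{rho} and Lemma \ref{lem:peaks}(i), it follows that $\Psi\le C\min(1,e^z)e^{|y|/v^\gamma}$. The factor $\exp((|y|-y^2/2)/v^\gamma)$ is bounded. By concavity, $v^\gamma-x^\gamma\ge(1+t)^\gamma-1$ for $x\ge1$. So the integrand in \eqref{subst} is at most $C\sqrt t\exp(-(1+t)^\gamma/8-|z|/2)$, which is integrable.

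Now fix $t$ and $z$, and let $x\to\infty$. Then $v/x\to1$, $v^\gamma-x^\gamma\to\gamma t$ and $y=O(\ln v)$. Lemma \ref{lem:peaks}(ii) shows that
\[
\Big(\frac{I_-}x,\ \frac{I_+}{(v-x)e^y}\Big)\longrightarrow(A,A')\quad\text{in law}.
\]
Indeed, \eqref{envelope} controls both integrals away from $0$ and $v$. In particular, on that event the interval $(v/2,x)$ contributes at most $e^y\int_{v-x}^\infty\exp(-c_2s^\gamma)\dd s$ to $I_-/x$. This tends to zero because $v-x$ grows like a power of $x$.

By \eqref{dom}, the variable under the expectation in $\Psi$ is bounded in $L^2$. Hence $\Psi\to\E[1/A';\,e^zA'>A]$, except for at most countably many $z$. Thus the right-hand side of \eqref{subst} converges to
\[
\int_0^\infty\sqrt t\,e^{-Ht/4}\dd t\int_\R e^{-z/2}\,\E[1/A';\,e^zA'>A]\dd z
=\frac{\sqrt\pi}2\Big(\frac4H\Big)^{3/2}\cdot2\,\E\big[(AA')^{-1/2}\big].
\]
This proves \eqref{zeta}.

For $\xi_H$, let $\mathcal E=\{\sup_{u\ge x}Y(u)>\sup_{u\le x}Y(u)\}$, which almost surely coincides with $\{\xi_H>x\}$. In the same way,
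\[
\PP(\xi_H>x)=\int_x^\infty\!\!\int_\R p_v(y)\,\widehat\Psi(v,y)\dd y\dd v,\qquad
\widehat\Psi(v,y):=\E_{v,y}\Big[\frac{e^y}{\int_x^\infty e^{Y(u)}\dd u};\,\mathcal E\Big].
\]
The ratio is at most $\exp(\osc_{[v,v+1]}Y)$, so $\widehat\Psi\le Ce^{|y|/v^\gamma}$.

For $y<0$ we need a better bound. On $\mathcal E$, the process $Y=W_v+y\rho_v$ is positive somewhere in one of the intervals $\Delta_j=[x+j,x+j+1]$, $j\ge0$. For that interval we have $\sup_{\Delta_j}W_v\ge0$ and $\int_{\Delta_j}e^Y\ge\exp(-\osc_{\Delta_j}Y)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:peaks}(i),
\[
\widehat\Psi\le e^{y+|y|/v^\gamma}\sum_{j\ge0}\E\Big[\exp(\osc_{\Delta_j}W_v);\ \sup_{\Delta_j}W_v\ge0\Big]\le Ce^{y+|y|/v^\gamma}.
\]
Thus $\widehat\Psi\le C\min(1,e^y)e^{|y|/v^\gamma}$ for all $y$.

Substitute $v=x+tx^{1-\gamma}$ again, now keeping $y$ fixed. By Lemma \ref{lem:peaks}(ii), $\widehat\Psi\to\E[1/A';\,y+M'>M]$, except for at most countably many $y$. Dominated convergence gives
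\[
\frac{\sqrt{2\pi}\,\PP(\xi_H>x)}{x^{1-3H}e^{-x^\gamma/8}}\to\frac4H\int_\R e^{-y/2}\,\E[1/A';\,y+M'>M]\dd y=\frac8H\,\E\Big[\frac{e^{(M'-M)/2}}{A'}\Big],
\]
which is \eqref{xi}. Both limits are clearly positive, and they are finite by the domination. \qed

\subsection{Case study: the Brownian change-point model}

For $H=1/2$, the explicit distribution function of $\xi_{1/2}$ (see \cite{Yao} or \cite[Section 4]{KKNH}) gives
\begin{equation}\label{yao}
\PP(\xi_{1/2}>x)\sim\frac{256}{9\sqrt{2\pi}}\,x^{-3/2}e^{-x/8}.
\end{equation}
The argument of the previous subsection does not apply to $\zeta_{1/2}$, because the conditioned process has no drift between the two peaks. We use the Markov property instead.

\begin{theorem}\label{thm:brown}
There is a constant $C_*\in(0,\infty)$, given by \eqref{Cstar} below, such that
\[
\PP(\zeta_{1/2}>x)\sim C_*\,x^{-2}e^{-x/8},\qquad x\to\infty .
\]
\end{theorem}

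\begin{proof}
We divide the proof into three steps.

\smallskip
{\it Step 1: two changes of measure.} Put
\[
Q:=e^{-Y(x)}I_+,\qquad D:=\int_{-\infty}^0e^{Y(u)}\dd u,\qquad D':=\int_{-\infty}^0|u|e^{Y(u)}\dd u .
\]
Then $Q$, $(D,D')$ and $Y|_{[0,x]}$ are independent. The variable $Q$ has the law of $\int_0^\infty se^{Y(s)}\dd s$, which is unbounded and does not depend on $x$. Splitting this integral into unit intervals gives
\[
\E Q^{3/4}\le C\sum_{j\ge0}(j+1)^{3/4}e^{-3j/32}<\infty .
\]
By Dufresne's identity \cite{Duf}, $2/D$ is a standard exponential variable.

The process $s\mapsto Y(x-s)-Y(x)$, $0\le s\le x$, is a Brownian motion with drift $1/2$. Removing the drift, we get
\[
\PP(\zeta_{1/2}>x)=e^{-x/8}\,\E\Big[e^{V_x/2};\ \int_0^xse^{V_s}\dd s+e^{V_x}(xD+D')<Q\Big],
\]
where $V$ is a standard Brownian motion independent of $Q,D,D'$.

Let $x\ge16$, $t=x-8$ and $X_s=V_{8+s}-V_8+\ln(1+s/8)$. Then $(8+s)e^{V_{8+s}}=8e^{V_8}e^{X_s}$, and the event above becomes $\{J_t<\widetilde Q\}$, where
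\[
J_t:=\int_0^te^{X_s}\dd s+e^{X_t}\Big(D+\frac{D'}x\Big),\qquad\widetilde Q:=\frac{Q-\int_0^8se^{V_s}\dd s}{8e^{V_8}} .
\]
The process $X$ is a Brownian motion with drift $1/(8+s)$, independent of $(V_8,\widetilde Q)$. Its law on $[0,t]$ has the following density with respect to Wiener measure:
\[
G_t=\exp\Big(\frac{X_t}x+\int_0^t\frac{X_s}{(8+s)^2}\dd s-\frac1{16}+\frac1{2x}\Big)\le e^{\overline X_t/8},\qquad\overline X_t:=\max_{s\le t}X_s .
\]
From now on $X$ denotes a standard Brownian motion independent of $(D,D')$. We have shown that
\begin{equation}\label{hx}
x^2e^{x/8}\,\PP(\zeta_{1/2}>x)=\sqrt8\,\E\big[e^{V_8/2}h_x(\widetilde Q)\big],\qquad h_x(q):=x^{3/2}\,\E\big[e^{X_t/2}G_t;\,J_t<q\big].
\end{equation}
Note that $h_x(q)=0$ for $q\le0$.

\smallskip
{\it Step 2: a uniform bound.} Let $k_s(y,b)$ be the transition density of Brownian motion killed at zero. By the reflection principle,
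\begin{equation}\label{kernel}
k_s(y,b)\le\sqrt{2/\pi}\;yb\,s^{-3/2},\qquad y,b>0,
\end{equation}
and the ratio of the two sides tends to one as $s\to\infty$. We claim that
\[
\psi(s):=\E\Big[e^{X_s/2}\Big(\int_0^se^{X_u}\dd u+e^{X_s}D\Big)^{-3/4};\ \overline X_s<1\Big]\le C(1+s)^{-3/2}.
\]
For $s\le2$, we drop the integral and use $\E D^{-3/4}<\infty$. For $s>2$, we keep only the integral over $[0,1]$, and apply the Markov property at time $1$ together with \eqref{kernel}. This gives the bound
\[
C(s-1)^{-3/2}\,\E\Big[|1-X_1|\Big(\int_0^1e^{X_u}\dd u\Big)^{-3/4}\Big],
\]
and the expectation is finite by Jensen's inequality.

Let $\tau_j$ be the hitting time of the integer $j\ge0$. For $j\ge1$ its density is at most $js^{-3/2}$. Treating $\tau_j\le t/2$ and $\tau_j>t/2$ separately, we get $\E[\psi(t-\tau_j);\tau_j\le t]\le C(1+j)t^{-3/2}$. Now use $\mathbf 1_{\{J_t<q\}}\le(q/J_t)^{3/4}$ and the strong Markov property at $\tau_j$. For $q>0$ this gives
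\begin{align}
x^{3/2}\,\E\big[e^{X_t/2}G_t;\,J_t<q,\ j\le\overline X_t<j+1\big]
&\le x^{3/2}q^{3/4}e^{(j+1)/8}e^{-j/4}\,\E[\psi(t-\tau_j);\tau_j\le t]\notag\\
&\le Cq^{3/4}(1+j)e^{-j/8}.\label{levels}
\end{align}
In particular, $h_x(q)\le Cq^{3/4}$.

\smallskip
{\it Step 3: convergence.} Fix an integer $m\ge1$. The contribution of $\{\overline X_t<m\}$ to $h_x(q)$ is
\begin{equation}\label{bridge}
\int_0^\infty x^{3/2}k_t(m,b)\,e^{(m-b)/2}\,\E^t_{m,b}[G_t;\,J_t<q]\dd b .
\end{equation}
Here, under $\E_{m,b}^t$, the process $\omega=m-X$ is a Brownian bridge from $m$ to $b$ of length $t$, conditioned to stay positive.

Fix $b$ and $L$. As $t\to\infty$, we have $k_{t-2L}(y,y')/k_t(m,b)\to yy'/(mb)$. By Scheff\'e's lemma, $(\omega_s)_{s\le L}$ and $(\omega_{t-s})_{s\le L}$ converge jointly to independent three-dimensional Bessel processes $\omega^{(1)}$ and $\omega^{(2)}$, started from $m$ and $b$.

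For large $t$ and $s\le t/2$, the density of $\omega_s$ satisfies
\[
\frac{k_s(m,y)k_{t-s}(y,b)}{k_t(m,b)}\le Cy\,k_s(m,y),
\]
where $C$ may depend on $m$ and $b$. Therefore $\E^t_{m,b}e^{-\omega_s}\le Cs^{-3/2}$ and $\E^t_{m,b}\omega_s\le C(1+\sqrt s)$. The same bounds hold for $\omega_{t-s}$. It follows that
\[
\E^t_{m,b}\Big[\int_L^{t-L}e^{X_s}\dd s+\int_L^t\frac{|X_s|}{(8+s)^2}\dd s\Big]\le CL^{-1/2},\qquad 1\le L\le t/2 .
\]
Consequently $(G_t,J_t)$ converges in law to $(G^{m},J^{m,b})$, where
\[
G^m:=\exp\Big(\int_0^\infty\frac{m-\omega^{(1)}_s}{(8+s)^2}\dd s-\frac1{16}\Big),\qquad
J^{m,b}:=e^m\Big(\int_0^\infty\big(e^{-\omega^{(1)}_s}+e^{-\omega^{(2)}_s}\big)\dd s+e^{-b}D\Big).
\]
Both variables are finite and positive. The law of $J^{m,b}$ has no atoms, because $D$ has a density and is independent of the Bessel processes.

Since $G_t\le e^{m/8}$ and \eqref{kernel} holds, we may pass to the limit in \eqref{bridge}. By \eqref{levels}, the contribution of $\{\overline X_t\ge m\}$ tends to zero as $m\to\infty$, uniformly in $x$. Hence
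\[
h_x(q)\to h(q):=\lim_{m\to\infty}\sqrt{\frac2\pi}\int_0^\infty mb\,e^{(m-b)/2}\,\E\big[G^m;\,J^{m,b}<q\big]\dd b .
\]
The sequence on the right is nondecreasing in $m$, because \eqref{bridge} is. Its first term is positive for large $q$, and hence so is $h(q)$.

Finally, $e^{V_8/2}h_x(\widetilde Q)\le Ce^{-V_8/4}Q^{3/4}$, which is integrable. So \eqref{hx} converges to
\begin{equation}\label{Cstar}
C_*:=\sqrt8\,\E\big[e^{V_8/2}h(\widetilde Q)\big]<\infty .
\end{equation}
This constant is positive because $\widetilde Q$ is unbounded above.
\end{proof}

\begin{remark}
The factor $t^{-3/2}$, and the separation of the path into its two ends, are familiar for exponential functionals without the weight $s$; see Kawazu and Tanaka \cite{KT}. The second change of measure in Step 1 reduces our problem to that situation.
\end{remark}

\begin{remark}
By Theorems \ref{thm:rough} and \ref{thm:brown} and by \eqref{yao}, the ratio $x^H\,\PP(\zeta_H>x)/\PP(\xi_H>x)$ has a finite positive limit for every $H\le1/2$. The same results decide the boundary case of Corollary \ref{cor} in this range. At $\lambda=1/8$, both exponential moments are infinite for $H<1/2$ and finite for $H=1/2$.
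\end{remark}

\section{Applications}\label{sec:app}

We now pass from the limit laws to the estimators themselves. Suppose that we observe
\[
\mathrm d\mathcal X_t=S_\theta(t)\dd t+\varepsilon\dd\mathcal W_t,\qquad0\le t\le1,
\]
where $\mathcal W$ is a standard Brownian motion and $\theta$ belongs to a compact interval $\Theta$. Fix an interior point $\theta_0$. We assume that the ratio
\begin{equation}\label{signal}
\|S_\theta-S_{\theta'}\|_{L^2}\big/|\theta-\theta'|^{H},\qquad\theta\ne\theta',
\end{equation}
is bounded away from $0$ and $\infty$, and that it tends to a limit $\sigma_0$ as $\theta,\theta'\to\theta_0$. When $\Theta\subset(0,1)$, a change of scale shows that this holds for the cusp $S_\theta(t)=|t-\theta|^{H-1/2}$ with $H\ne1/2$, and for the step $S_\theta(t)=\mathbf 1_{\{t>\theta\}}$ with $H=1/2$.

Let $\hat\theta_\varepsilon$ be the maximum likelihood estimator, and let $\tilde\theta_\varepsilon$ be the posterior mean for a positive continuous prior density on $\Theta$. In these examples their errors, divided by $(\varepsilon/\sigma_0)^{1/H}$, converge in law to $\xi_H$ and $\zeta_H$, see \cite{IK,CDK,KKNH}. The next theorem covers all larger errors that still tend to zero.

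\begin{theorem}\label{thm:md}
Let $\varepsilon\to0$ and $\delta=\delta_\varepsilon\to0$ in such a way that $r:=\sigma_0\delta^H/\varepsilon\to\infty$.
\begin{itemize}
\item[(i)] For $\bar\theta=\hat\theta_\varepsilon$ and for $\bar\theta=\tilde\theta_\varepsilon$, uniformly in $|\theta-\theta_0|\le3\delta$,
\[
r^{-2}\ln\PP_\theta(|\bar\theta-\theta|>\delta)\to-\lambda_H .
\]
\item[(ii)] With the infimum taken over all estimators,
\[
r^{-2}\ln\ \inf_{\bar\theta}\sup_{|\theta-\theta_0|\le3\delta}\PP_\theta(|\bar\theta-\theta|>\delta)\to-\frac{4^H}8 .
\]
\end{itemize}
Thus both estimators attain exactly the fraction $8\lambda_H/4^H<1$ of the minimax error exponent.
\end{theorem}

\begin{proof}
It suffices to consider sequences $\varepsilon_n\to0$ and true values $\theta_n$ with $|\theta_n-\theta_0|\le3\delta_n$. Put $U_n=(\Theta-\theta_n)/\delta_n$ and take a continuous version of
\[
X_n(u)=\frac1{\sigma_0\delta_n^H}\int_0^1\big(S_{\theta_n+\delta_nu}(t)-S_{\theta_n}(t)\big)\dd\mathcal W_t .
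\]
Let $q_n(u)$ be the prior density at $\theta_n+\delta_nu$. The conditions on \eqref{signal} give Assumption \ref{ass}. The log-likelihood ratio of $\theta_n+\delta_nu$ to $\theta_n$ is $r_n^2L_n(u)$. So part (i) follows from Theorem \ref{thm:var}.

For the lower bound in (ii), take $2<b\le3$ and $\theta_1=\theta_0+b\delta$. No estimate can be within $\delta$ of both $\theta_0$ and $\theta_1$. By the Neyman--Pearson lemma, one of the two error probabilities is at least $\Phi(-\|S_{\theta_1}-S_{\theta_0}\|_{L^2}/(2\varepsilon))$, where $\Phi$ is the standard normal distribution function. The logarithm of this quantity is asymptotic to $-r^2b^{2H}/8$. Now let $b\downarrow2$.

For the upper bound, let $\mathcal L$ be the log-likelihood and put
\[
y_*:=\inf\{y:\ \diam\{\mathcal L\ge y\}\le2\delta\}.
\]
The set $\{\mathcal L>y_*\}$ has diameter at most $2\delta$. Let $\bar\theta$ be the midpoint of its convex hull, or any fixed point if the set is empty. If $|\bar\theta-\theta_n|>\delta_n$, then $\mathcal L(\theta_n)\le y_*$. By compactness, this forces $\diam\{L_n\ge0\}\ge2$. On $\Omega_n$, the restriction of $L_n$ therefore belongs to the closed set
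\[
\big\{\ell\in C[-K,K]:\ \ell(u)\ge0\text{ and }\ell(v)\ge0\text{ for some }u,v\text{ with }|u-v|\ge2\big\}.
\]
The inequality $\ell_f(u)\ge0$ is equivalent to $\|f-R_u\|\le\|f\|$. So if $\ell_f$ belongs to this set, then $2^H\le\|R_u-R_v\|\le2\|f\|$, that is, $\frac12\|f\|^2\ge4^H/8$. Proposition \ref{prop:ldp} now gives the upper bound. The final assertion follows from Corollary \ref{cor}.
\end{proof}

\begin{remark}
The two-point lower bound in (ii) is classical, and minimax large deviation risks for change points were studied by Korostelev \cite{Kor} and by Puhalskii and Spokoiny \cite{PS}. We include (ii) as the benchmark for (i). The fraction $8\lambda_H/4^H$ equals $4^{-H}$ for $H\le1/2$, and it is about $0.46$ for $H=3/4$. In particular, Bayes estimators are asymptotically minimax for quadratic loss in the examples above \cite{IK,KKNH}, but on the scale of moderate deviations they do no better than the maximum likelihood estimator.
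\end{remark}

\end{document}
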